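# Almost Sure Divergence Of The Ensemble Kalman Filter Under Partial Observation

Claude

*Autonomous unpublished manuscript*

**Abstract.** With enough additive variance inflation, the ensemble Kalman filter (EnKF) tracks a completely observed dissipative system for all time, whatever the ensemble size. We show that leaving a single coordinate unobserved can instead send it to infinity with probability one. The model is any Galerkin truncation of the two-dimensional Navier–Stokes equation on a rectangular torus, carrying a mean flow and solved exactly. Under one explicit condition on the mean flow, the result holds for every ensemble size, all sufficiently small observation noise, all sufficiently large inflation and every initial ensemble. With positive probability the growth is exponential, so every moment of the error grows exponentially. This happens even when the 3DVAR filter, given the same data, is accurate. In that situation, inflation proportional to the ensemble variance makes the EnKF accurate for all time.

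## 1 Introduction

The EnKF [4] estimates the state of a dynamical system by moving a small ensemble with the model and correcting it with a Kalman update built from its empirical covariance. Kelly, Law and Stuart [7] began the analysis of this algorithm, at fixed ensemble size, for dissipative systems with a quadratic, energy-conserving nonlinearity. For complete observations they proved that the error stays at the level of the noise once a large multiple $\alpha^2I$ of the identity is added to the covariance. Their Navier–Stokes simulations also stayed bounded under partial observation, and they proposed boundedness and the partially observed case as the next problems.

Later positive results for this class add a hypothesis or alter the algorithm. Tong, Majda and Kelly proved boundedness when the observed components obey an energy inequality of their own [14], or when the inflation is adaptive [15]. Accuracy under partial observation is known if the members are projected onto an absorbing ball [11], if the covariance is restricted to the observed variables [1], or if the ensemble is assumed to remain in a fixed ball [13].

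In the other direction, catastrophic filter divergence was found numerically in [6]. It was traced in [5] to alignment of the ensemble followed by instability of the integrator. Kelly, Majda and Tong [8] proved that the update alone can cause it, using a specially placed ensemble and a planar map designed for the purpose, namely a rotation followed by a discontinuous rounding. To our knowledge it has remained open whether the discrete-time algorithm of [7] can diverge for an exactly solved model in the class considered there.

We show that it can do so almost surely. Consider truncated Navier–Stokes flow with viscosity $\nu$, drag $\kappa\ge0$, arbitrary mean-free forcing and mean flow $U$. Observe, every $h$ time units, all real Fourier coefficients except one coefficient of the longest wave, and suppose that

$$0<|\cos hU|<e^{-(\nu+\kappa)h}.\tag{1.1}$$

Then for every ensemble size, small noise and large inflation, the ensemble tends to infinity from every initial condition (Theorem 6.1). This is the very regime in which complete observation gives accuracy.

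The mechanism is as follows. The mean flow rotates the two coefficients of the longest wave. The members have slightly different mean flows, so their forecasts lie on a short arc of a circle. The analysis step moves them along the tangent, and hence outwards, multiplying the amplitude by about $1/|\cos hU|$. Rotation combined with alignment also drives the example in [8], and it is well known that linear updates turn position errors into amplitude errors [10]. The difficulty is that sampling errors destroy the arc infinitely often, and the amplitude may then collapse. We must show that the arc forms again much faster than it is destroyed.

Section 2 states the assumptions and verifies them for the Navier–Stokes equation. Section 3 writes the analysis step as a ridge regression. In section 4 we derive a Markov chain describing the filter at large amplitude and prove that it grows. Section 5 transfers this growth to the filter. Section 6 contains the divergence theorem and a complementary accuracy theorem (Theorem 6.2), and section 7 concludes.

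We use the following notation. For a family $f=(f_k)_{k=1}^K$ of numbers or vectors, $\bar f$ is its average, $\tilde f=f-\bar f$, and

$$\|f\|^2=\frac1K\sum_k|f_k|^2,\qquad \operatorname{sd}f=\|\tilde f\|,\qquad \operatorname{var}f=\|\tilde f\|^2,\qquad \operatorname{cov}(f,g)=\frac1K\sum_k\tilde f_k\tilde g_k .$$

Products and functions of families are taken componentwise, and $\mathbf 1=(1,\dots,1)$. The constants $c,C>0$ may change from line to line.

## 2 Set-Up

### 2.1 Signal And Data

The signal is an orbit $u_{j+1}=\Psi(u_j)$ of a continuous map on $\mathbb R^d$, $d\ge3$. The data are

$$y_j=Hu_j+\gamma\xi_j,\qquad \xi_j\sim N(0,I)\ \text{i.i.d.}$$

We write a state as $v=(p,q,w)\in\mathbb R\times\mathbb R\times\mathbb R^{d-2}$, put $\zeta=p+iq$, and denote the first coordinate of $w$ by $x$.

### 2.2 Assumptions

**Assumption 2.1 (Dynamics Model).** There are $\rho\in(0,1]$, $\tau,\iota,L>0$ and $\varphi_*,x_*\in\mathbb R$ such that, for all $v$,

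$$|w(\Psi(v))|\le L(1+|w|),\qquad x(\Psi(v))-x_*=\iota(x-x_*),$$

$$\big|\zeta(\Psi(v))-\rho e^{i(\varphi_*+\tau(x-x_*))}\zeta\big|\le L(1+|w|^2).$$

The signal is bounded and $x(u_j)=x_*$ for all $j$. Finally $0<|\cos\varphi_*|<\rho$, and we set

$$\lambda_*=\log\frac{\rho}{|\cos\varphi_*|}>0 .$$

**Assumption 2.2 (Observation Model).** Every coordinate except $p$ is observed: $Hv=(q,w)$.

Our main example is

$$\partial_tv+v\cdot\nabla v+\nabla P=\nu\Delta v-\kappa v+f,\qquad\nabla\cdot v=0,\tag{2.1}$$

on the torus with sides $2\pi$ and $2\pi\ell$, where $\ell<1$, $\nu>0$ and $\kappa\ge0$. The steady forcing $f$ has spatial mean $(\kappa U,0)$ and is otherwise arbitrary. We keep the Fourier coefficients $v[n]$ with $n\in\mathbb Z\times\ell^{-1}\mathbb Z$ and $|n|\le n_0$, for any $n_0\ge1$, and use orthonormal real coordinates. The longest wave is $\sqrt2\,(0,\ p\cos X_1+q\sin X_1)$, where $X_1$ is the first spatial variable. The coordinate $x$ is the first component of the mean flow $v[0]$.

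**Lemma 2.3.** *Let $\Psi$ be the time-$h$ flow of the truncated equation, and let the signal be any solution with mean flow $(U,0)$. If (1.1) holds, then so does Assumption 2.1, with $\rho=e^{-(\nu+\kappa)h}$ and $\varphi_*=hU$.*

*Proof.* Averaging (2.1) in space gives $\dot v[0]=-\kappa(v[0]-(U,0))$. Hence $x_*=U$, $\iota=e^{-\kappa h}$, and

$$\int_0^hx\,dt=hU+\tau(x(0)-U),\qquad\tau=\int_0^he^{-\kappa t}dt.$$

The truncated nonlinearity conserves both the enstrophy and the energy of the mean-free part. The latter fact shows that the signal is bounded. Following the classical stability argument for the longest wave (see [9]), consider their difference

$$\mathcal Z=\sum_{|n|>1}(|n|^2-1)\,|v[n]|^2 .$$

The linear terms decrease $\mathcal Z$, so $\sqrt{\mathcal Z(t)}\le\sqrt{\mathcal Z(0)}+Ct$. Since $\ell<1$, all wavevectors except $0$ and $\pm(1,0)$ have $|n|>1$. Therefore $|w(t)|\le C(1+|w(0)|)$ on $[0,h]$.

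Consider the quadratic terms in the equation for $v[(-1,0)]$ which contain $\zeta$ or its conjugate. They come from the pairs of wavevectors $\{(-1,0),0\}$ and $\{(1,0),(-2,0)\}$. The second pair contributes nothing, because its wavevectors are parallel. Thus

$$\dot\zeta=(ix-\nu-\kappa)\zeta+\mathcal Q,\tag{2.2}$$

where $\mathcal Q$ is a polynomial of degree at most two in the modes $|n|>1$. Variation of constants completes the proof. ∎

**Remark 2.4.** For $\kappa>0$ the linear part of (2.1) is coercive, and the model belongs to the class studied in [7]. We truncate because, with white observation noise, the inflation $\alpha^2I$ gives the members infinite energy in infinite dimensions; compare [1]. For small $hU$, condition (1.1) is approximately $hU^2/2>\nu+\kappa$. For fixed $h$ and $U$ with $hU\notin\frac\pi2\mathbb Z$, it holds whenever viscosity and drag are small enough.

## 3 The Ensemble Kalman Filter

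### 3.1 The Algorithm

We use the perturbed observation EnKF with additive inflation from [7]. Let $K\ge2$ and $\sigma^2=\alpha^2+\gamma^2$. The initial ensemble $\{v_0^{(k)}\}_{k=1}^K$ is independent of all the noise and otherwise arbitrary.

1. (Prediction) Set $\hat v^{(k)}_j=\Psi(v^{(k)}_{j-1})$. Let $\hat C_j$ be the empirical covariance of these points, with normalization $1/K$.
2. (Analysis) Draw independent $\xi_j^{(k)}\sim N(0,I)$. With $S_j=H\hat C_jH^T+\sigma^2I$, set

$$v_j^{(k)}=\hat v_j^{(k)}+(\hat C_j+\alpha^2I)H^TS_j^{-1}\big(y_j+\gamma\xi_j^{(k)}-H\hat v_j^{(k)}\big).\tag{3.1}$$

Let $\mathcal F_j$ be generated by the initial ensemble and the noise strictly before time $j$.

### 3.2 Connection To Ridge Regression

Fix $j$ and drop it from the notation. Write the forecast error $\hat v^{(k)}-u$ as $(\hat p_k,\hat q_k,\hat w_k)$, let $Y_k=(\hat q_k,\hat w_k)$, and define the $\mathcal F_j$-measurable quantities

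$$g=S^{-1}\operatorname{cov}(\hat p,Y),\qquad a_k=\hat p_k-g\cdot Y_k,\qquad \mu_k=\gamma^2S^{-1}Y_k,\qquad\mu=\max_k|\mu_k| .$$

Substitution in (3.1) gives the following.

**Proposition 3.1.** *With $\eta_k=\xi_j+\xi_j^{(k)}$, the unobserved and observed parts of $v_j^{(k)}-u_j$ are*

$$a_k+\gamma\,g\cdot\eta_k\qquad\text{and}\qquad\mu_k+\gamma(I-\gamma^2S^{-1})\eta_k .\tag{3.2}$$

*The vector $g$ minimizes $\operatorname{var}(\hat p-g\cdot Y)+\sigma^2|g|^2$, and*

$$\sigma^2g=\operatorname{cov}(a,Y).\tag{3.3}$$

## 4 The Large Amplitude Limit

### 4.1 Derivation

Suppose that member $k$ has a very large unobserved error $p_k$ and is rotated through the angle $\varphi_k$. The regression is then dominated by $\hat q$. This suggests defining, for $p,\varphi\in\mathbb R^K$,

$$q=p\sin\varphi,\qquad\beta=\frac{\operatorname{cov}(p\cos\varphi,q)}{\operatorname{var}q},\qquad z(p,\varphi)=\rho\,(p\cos\varphi-\beta q),\qquad\Lambda(p,\varphi)=\frac{\|p\|}{\operatorname{sd}q}\ge1,$$

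whenever $\operatorname{var}q>0$. The next lemma is deterministic, and says that $a$ is close to $z$.

**Lemma 4.1.** *Let $\gamma\le1\le\sigma$ and $W\ge1$. Suppose that*

$$\|\hat p+i\hat q-\rho e^{i\varphi}p\|\le E,\qquad\max_k|\hat w_k|\le W,\qquad W+\sigma\le E\le\frac{\rho\|p\|}{2\Lambda}.$$

*Then, with $C$ depending only on $K$,*

$$\max_k|a_k-z_k|\le C\Lambda^2E+C\Lambda W|g|,\qquad|g|\le C\Lambda+\frac{CW(\|z\|+\Lambda E)}{\sigma^2},\qquad\mu\le\frac{C\Lambda W}{\sigma}.$$

*Proof.* The hypotheses give $\operatorname{sd}\hat q\ge\rho\|p\|/(2\Lambda)\ge E$ and $\|\hat q\|\le3\Lambda\operatorname{sd}\hat q$. Since $|\beta|\le\Lambda$, we have $\hat p=z+\beta\hat q+e$ with $\|e\|\le2\Lambda E$.

Split $g=(g_1,g_2)$ according to $Y=(\hat q,\hat w)$. Comparing $g$ with $(\beta,0)$ in the minimization gives $\operatorname{sd}a\le\|z\|+3\Lambda E$. By (3.3),

$$|g_2|\le W(\|z\|+3\Lambda E)/\sigma^2.$$

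Next,

$$a-z=e-(g_1-\beta)\hat q-g_2\cdot\hat w .$$

Taking the covariance with $\hat q$ and using (3.3) again,

$$(g_1-\beta)(\operatorname{var}\hat q+\sigma^2)=\operatorname{cov}(z+e-g_2\cdot\hat w,\ \hat q)-\sigma^2\beta .$$

Because $\operatorname{cov}(z,q)=0$ and $\operatorname{sd}z\le\rho\|p\|$, we have $|\operatorname{cov}(z,\hat q)|\le\rho\|p\|E\le2\Lambda E\operatorname{sd}\hat q$. Hence

$$|g_1-\beta|\operatorname{sd}\hat q\le5\Lambda E+W|g_2|,$$

and the first two bounds follow.

For the third, let $f=\hat q_k\hat q/\operatorname{var}\hat q$, so that $\operatorname{sd}f\le C\Lambda$. The first component of $Y_k-\operatorname{cov}(f,Y)$ vanishes, so this vector has norm at most $C\Lambda W$. Any matrix $X$ satisfies $|(XX^T+\sigma^2I)^{-1}X|\le1/(2\sigma)$, so $|S^{-1}\operatorname{cov}(f,Y)|\le\operatorname{sd}f/(2\sigma)$. Together these give $|S^{-1}Y_k|\le C\Lambda W/\sigma$. ∎

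By (3.2), for large $\sigma$ and small $\mu$ the angles are approximately

$$\varphi=\varphi_*\mathbf 1+\delta\chi,\qquad\delta=\tau\gamma,\qquad\chi\sim N(0,I+\mathbf 1\mathbf 1^T).\tag{4.1}$$

In the rest of this section $\varphi$ has the law (4.1), $\delta$ is small, $p$ has no zero coordinate, and $z=z(p,\varphi)$. Constants depend on neither $\delta$ nor $p$. We measure size, imbalance and relative spread by

$$m(p)=\min_k|p_k|,\qquad R(p)=\frac{\max_k|p_k|}{m(p)},\qquad s(p)=\frac{\operatorname{sd}p}{\|p\|}.$$

Since $z$ is homogeneous in $p$, we take $\|p\|=1$ in the proofs.

### 4.2 Preliminary Bounds

Call a random variable $B\ge1$ *tame* if $\mathbf EB^{\varepsilon_0}\le C$ for some $\varepsilon_0>0$ depending only on $K$. Finite products and maxima of tame variables are tame. The letter $B$ always denotes a tame variable, and may change from line to line.

**Lemma 4.2.** *Let $\chi$ be any random vector with density at most $C_0e^{-|\cdot|^2/C_0}$. Let $f$ be a smooth real function which satisfies, in each variable, a monic linear differential equation of order $n$ with constant coefficients bounded by $C_0$. Then for every multi-index $I$ with entries less than $n$,*

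$$\mathbf E|f(\chi)|^{-1/(2n)}\le C\,|\partial^If(0)|^{-1/(2n)},$$

*where $C$ depends only on $C_0$, $n$ and the dimension.*

*Proof.* In one variable let $J(t)=\max_{i<n}|f^{(i)}(t)|$. The equation gives $J(t)\ge ce^{-C|t|}J(0)$. It also shows that the derivative attaining $J(t)$ has modulus at least $J(t)/2$ on $[t,t+c]$.

We use the standard sublevel estimate: if $|f^{(i)}|\ge1$ on an interval, with $i\ge1$, then $\{|f|\le\epsilon\}$ has measure at most $C_i\epsilon^{1/i}$ there (see [3]). It gives

$$\int_t^{t+c}|f|^{-1/(2n)}\le CJ(t)^{-1/(2n)}.$$

Summing these bounds against the Gaussian weight proves the one-variable case. In several variables, integrate one variable at a time. ∎

Direct calculation gives

$$z_k=\frac{\rho\,p_kN_k}{K\operatorname{var}q},\qquad N_k=\sum_l\tilde q_l\,p_l\sin(\varphi_l-\varphi_k).\tag{4.2}$$

**Lemma 4.3.** *We have $m(z)\ge\delta\,m(p)/B$ and $R(z)\le BR(p)^3$. If $s(p)\le\delta$, then $m(z)\ge m(p)/B$. If $R(p)\ge2$, then $|z_k|\le B\delta|p_k|$ for all $k$.*

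*Proof.* Write $m=m(p)$ and $s=s(p)$. From the definitions, $\operatorname{sd}q\le B(s+\delta)$ and $|N_k|\le B\delta(s+\delta)$.

As functions of $\chi$, both $N_k$ and $\operatorname{var}q$ have frequencies $0,\pm\delta,\pm2\delta$ in each variable. Lemma 4.2 therefore applies uniformly in $\delta$. At $\chi=0$ and for $l\ne k$,

$$\partial_lN_k=\delta\,p_l\tilde p_l\sin\varphi_*,\qquad\partial_l^2N_k=2\delta^2(1-K^{-1})\,p_l^2\cos\varphi_* .$$

Neither $\sin\varphi_*$ nor $\cos\varphi_*$ vanishes, so

$$|N_k|\ge(\delta t_k+\delta^2m^2)/B,\qquad t_k=\max_{l\ne k}|p_l\tilde p_l| .$$

Since $\sum_l\tilde p_l=0$, we have $t_k\ge m\max_l|\tilde p_l|/K\ge ms/K$. Considering $l=k$ and $l\neq k$ separately, we also obtain

$$|p_k|t_k\ge m\max_l|p_l\tilde p_l|/K\ge ms^2/K.$$

If $s\ge\delta$, the last inequality gives $|z_k|\ge\delta m/B$. If $s\le\delta$, then $m\ge1/2$ and the term $\delta^2m^2$ gives $|z_k|\ge m/B$. In all cases $|N_k|\ge\delta m^2(s+\delta)/B$, which gives the bound on $R(z)$.

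Finally, $R(p)\ge2$ implies $s\ge c$. Since $\operatorname{var}q=s^2\sin^2\varphi_*$ at $\chi=0$, Lemma 4.2 gives $\operatorname{var}q\ge1/B$, and the last claim follows. ∎

### 4.3 Growth Of The Limiting Chain

We need three facts about the chain $p\mapsto z$. Large imbalance decays. A spread below order $\delta$ is lost at a rate of at most order $\delta^{K-1}$. It is regained at a rate of at least order $\delta^{K-2}$. The gap between these two exponents is what gives divergence for every $K$.

The first fact uses a Lyapunov function in the spirit of stochastic persistence theory [12]. For small $b>0$ let

$$F(p)=\Big(\sum_k|p_k|^b\Big)\Big(\sum_k|p_k|^{-\sqrt b}\Big)^{\sqrt b},\qquad\text{so that}\qquad R^b\le F\le K^2R^b .$$

**Lemma 4.4.** *For every sufficiently small $b$ there are $\theta<1$ and $R_1$ such that $\mathbf EF(z)\le\theta F(p)$ whenever $R(p)\ge R_1$ and $\delta$ is small.*

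*Proof.* It suffices to bound the upper limit of $\mathbf EF(z)/F(p)$ along sequences with $\delta\to0$ and $R(p)\to\infty$. Passing to a subsequence, $p\to p^*$. Some coordinate of $p^*$ vanishes, so $\operatorname{var}p^*\ge1/K$. Let

$$\omega_k=\frac{p^*_k\tilde p^*_k}{K\operatorname{var}p^*},\qquad\text{so that}\qquad\sum_k\omega_k=1,\quad|\omega_k|\le C|p_k^*|.$$

By (4.2), for each $\chi$,

$$f_k:=\frac{-z_k\sin\varphi_*}{\rho\delta p_k\sqrt{1+|\omega|^2}}\ \longrightarrow\ \frac{\chi_k-\omega\cdot\chi}{\sqrt{1+|\omega|^2}}=t_kZ_k,\qquad t_k^2=1-\frac{2\omega_k}{1+|\omega|^2}.$$

Here $t_k\ge0$, and the $Z_k$ are standard normal but not independent.

Let $\varpi_k$ and $\varpi_k'$ be probability weights proportional to $|p_k|^b$ and $|p_k|^{-\sqrt b}$. We may assume that they converge. Then $F(z)/F(p)=XX'$, where

$$X=\sum_k\varpi_k|f_k|^b,\qquad X'=\Big(\sum_k\varpi_k'|f_k|^{-\sqrt b}\Big)^{\sqrt b}.$$

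Lemma 4.3 gives $|f_k|\le B$ and $X'\le K^{\sqrt b}B^b$. In particular $XX'$ is uniformly integrable.

Suppose first that some $t_k=0$. Then $\omega$ is the $k$-th coordinate vector. Hence $|p_k^*|\ge c$, and $\lim\varpi_k\ge1/(2K)$ for small $b$. The $k$-th term of $X$ disappears in the limit, so

$$\limsup\mathbf EXX'\le\Big(1-\frac1{2K}\Big)K^{\sqrt b}\,\sup\mathbf EB^{2b}.$$

This is less than one for small $b$.

Suppose now that all $t_k>0$. The limit of $\varpi'$ is carried by indices with $p^*_k=0$, and for these $t_k=1$. The Cauchy–Schwarz and Jensen inequalities give

$$\lim\mathbf EXX'\le\big(\mathbf E|Z_1|^{2b}\big)^{1/2}\big(\mathbf E|Z_1|^{-\sqrt b}\big)^{\sqrt b}\ \frac{\sum_k|p^*_k|^b\,t_k^b}{\sum_k|p^*_k|^b}.$$

The product of the two expectation factors is $1+O(b^{3/2})$, because the terms $\pm b\,\mathbf E\log|Z_1|$ in its logarithm cancel. By concavity, $t_k^b\le1-b\omega_k/(1+|\omega|^2)$. The bound $|\omega_k|\le C|p^*_k|$ gives $\sum_k|p^*_k|^b\omega_k\ge1-Cb$. The limit is therefore at most $(1+Cb^{3/2})(1-cb)$, which is less than one for small $b$. ∎

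We now fix $b$ as in Lemma 4.4, so small that every tame variable used in sections 4 and 5 has a bounded moment of order $4b$. This is possible because their exponents $\varepsilon_0$ depend only on $K$.

The next two proofs use the following identity. If $p\cos\varphi=\beta_0q+c_0(\mathbf 1+e)$ for scalars $\beta_0$ and $c_0$, then

$$z=\rho c_0\Big(\mathbf 1+e-\frac{\operatorname{cov}(e,q)}{\operatorname{var}q}\,q\Big).\tag{4.3}$$

In particular, $\tilde z/(\rho c_0)$ is the component of $\tilde e$ orthogonal to $\tilde q$.

**Lemma 4.5.** *There are $r_0\in(0,1]$ and $\theta'<1$ such that the function $G=\min\{s/(r_0\delta),1\}^{K-1}$ satisfies*

$$\mathbf EG(z)\le\theta'G(p)+C\delta^{K-1}\qquad\text{whenever }s(p)<r_0\delta .$$

*Moreover, $m(z)/m(p)\to e^{\lambda_*}$ in probability as $\delta\to0$ and $s(p)/\delta\to0$.*

*Proof.* Let $r=s(p)/\delta\le1$. By symmetry assume that $\bar p>0$, so that $\|p-\mathbf 1\|\le2\delta r$. Since

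$$\cos\varphi+\tan\varphi_*\sin\varphi=\cos(\delta\chi)/\cos\varphi_*,$$

identity (4.3) holds with $c_0=1/\cos\varphi_*$ and $e=p-\mathbf 1+O(\delta^2\|\chi\|^2)$. Also

$$\tilde q=\delta\tilde\chi\cos\varphi_*+O(\delta r+\delta^2\|\chi\|^2).$$

For large $A$ let $\mathcal E=\{\operatorname{sd}\chi\ge A(r+\delta\|\chi\|^2)\}$. On $\mathcal E$, the lines spanned by $\tilde q$ and $\tilde\chi$ make an angle $O(1/A)$, and $\|e\|\le C\operatorname{sd}q/A\le C/A$. Let $\vartheta$ be the angle between $\tilde p$ and $\tilde\chi$. Then on $\mathcal E$,

$$z=\rho c_0\big(\mathbf 1+O(1/A)\big),\qquad\frac{s(z)}\delta\le\Big(1+\frac CA\Big)\Big(|\sin\vartheta|+\frac CA\Big)r+C\delta\|\chi\|^2 .\tag{4.4}$$

The vector $\tilde\chi$ is standard Gaussian on the $(K-1)$-dimensional space $\mathbf 1^\perp$, and is independent of $\bar\chi$. Off $\mathcal E$, either $\operatorname{sd}\chi\le2A(r+\delta\bar\chi^2)$ or $\operatorname{sd}\chi\ge1/(2A\delta)$. Hence

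$$\mathbf P(\mathcal E^c)\le C_A(r^{K-1}+\delta^{K-1}).$$

As $A$ is arbitrary, the convergence in probability follows from (4.4).

Since $\mathbf E|\sin\vartheta|^{K-1}<1$, we can fix $A$ and $\theta''<1$ such that

$$\mathbf E\big[(s(z)/\delta)^{K-1};\mathcal E\big]\le\theta''r^{K-1}+C\delta^{K-1}.$$

Then, for $r<r_0$,

$$\mathbf EG(z)\le(\theta''+C_Ar_0^{K-1})\,G(p)+Cr_0^{1-K}\delta^{K-1}.$$

It remains to fix $r_0$ small. ∎

**Lemma 4.6.** *For every $R_1$ there is $c>0$ such that, if $R(p)\le R_1$ and $s(p)\ge r_0\delta$, then*

$$\mathbf P\big(s(z)\le r_0\delta/2\big)\ge c\,\delta^{K-2}.$$

*Proof.* We look for angles that make the forecasts nearly collinear. Let $s=s(p)$ and $n=1/p$. Comparing pairwise differences shows that $\operatorname{sd}n$ is comparable to $s$. For a small fixed $\epsilon$, consider the vectors

$$t=(\cot\varphi_*+t_0)\mathbf 1+t_1\tilde n+t',$$

where

$$|t_0|\le\epsilon\delta,\qquad\frac{\epsilon\delta}s\le t_1\le\frac{2\epsilon\delta}s,\qquad t'\perp\{\mathbf 1,\tilde n\},\qquad\|t'\|\le\epsilon^2\delta^2 .$$

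They lie within $C\epsilon\delta$ of $(\cot\varphi_*)\mathbf 1$, and fill a volume of at least $c_\epsilon\delta^2\delta^{2(K-2)}$. The corresponding angles near $\varphi_*\mathbf 1$, defined by $\cot\varphi=t$, lie where the density of (4.1) is at least $c\delta^{-K}$. They therefore have probability at least $c_\epsilon\delta^{K-2}$.

For these angles, $p\cos\varphi=qt=\beta_0q+t_1\sin\varphi+qt'$ for some scalar $\beta_0$. Since $t_1\ge\epsilon\delta$, identity (4.3) holds with $c_0=t_1\sin\varphi_*$ and $\|e\|\le C\epsilon\delta$. Also

$$\operatorname{sd}q\ge s|\sin\varphi_*|-C\epsilon\delta\ge cr_0\delta.$$

Hence $z=\rho c_0(\mathbf 1+O(\epsilon/r_0))$ and $s(z)\le C\epsilon\delta$. For small $\epsilon$ this is at most $r_0\delta/2$. ∎

We now combine the three lemmas. Let $F_0=2^bK^2$, and define

$$\Phi=\delta^{3/2-K}G+\delta^{-1/8}(F-F_0)_+,\qquad\Delta(p,z)=\min\Big\{\log\frac{m(z)}{m(p)},\ \lambda_*\Big\}.$$

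**Proposition 4.7.** *Let $0<\lambda<\lambda_*$. For every sufficiently small $\delta$ there is $c_\delta>0$ such that, for all $p$,*

$$\mathbf E\big[\Delta(p,z)-\Phi(z)\big]+\Phi(p)\ge\lambda+c_\delta R(p)^b .$$

*Proof.* Call the left side $\mathcal D$. Enlarge $R_1$ in Lemma 4.4 so that $R_1^b\ge2F_0/(1-\theta)$. Note that $F>F_0$ implies $R>2$, and hence $G=1$. By Lemma 4.3, we always have $\mathbf E\Delta\ge-C\log(1/\delta)$.

If $R(p)>R_1$, then $G$ cannot increase, and Lemma 4.4 gives

$$\mathcal D\ge-C\log(1/\delta)+\tfrac12(1-\theta)\delta^{-1/8}F(p)\ge\lambda+R(p)^b .$$

If $R(p)\le R_1$, then $\mathbf EF(z)^2\le C$ by Lemma 4.3, and it suffices to prove $\mathcal D\ge(\lambda+\lambda_*)/2$. When $s(p)\ge r_0\delta$, Lemma 4.6 gives

$$\mathcal D\ge-C\log(1/\delta)+c\delta^{-1/2}-C\delta^{-1/8},$$

which tends to infinity as $\delta\to0$.

When $s(p)<r_0\delta$, write $G=G(p)$. By Lemma 4.5,

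$$\mathbf E(F(z)-F_0)_+\le C\,\mathbf P(G(z)=1)^{1/2}\le C(G+\delta)^{1/2}.$$

Using that lemma again,

$$\mathcal D\ge\mathbf E\Delta+(1-\theta')\delta^{-1/2}G-C\delta^{1/2}-C\delta^{-1/8}(G+\delta)^{1/2}.$$

Here $\Delta\ge-\log B$ by Lemma 4.3. If $G\ge\delta^{3/8}$, the second term dominates and $\mathcal D\to\infty$. If $G<\delta^{3/8}$, the negative terms are $O(\delta^{1/16})$, and $\mathbf E\Delta\to\lambda_*$ by the last claim of Lemma 4.5. ∎

## 5 Estimates For The Filter

Fix $\lambda\in(0,\lambda_*)$, and fix $\gamma\le1$ so small that Proposition 4.7 holds with $\delta=\tau\gamma$. Constants may now depend on $\gamma$, the model and the bound on the signal. They do not depend on $\sigma\ge2$ or on the state of the filter.

Assumption 2.1 bounds the size of $\hat w$ but says nothing about its dependence on $\zeta$. The term $g_2\cdot\hat w_k$ could therefore cancel $z_k$. However, the same $g$ multiplies the fresh noise in (3.2). For this reason we measure member $k$ by

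$$\pi_k=|a_k|+|g| .$$

Write $m=m(\pi)$ and $R=R(\pi)$, and let $M$ and $M_2$ be the largest and second largest of the $\pi_k$. We consider only states with $m>0$. Primes mark quantities at the next time, and one-step expectations are conditional on $\mathcal F_j$.

### 5.1 One Step

Let $p_k=a_k+\gamma g\cdot\eta_k$ and $\varphi_k=\varphi_*+\tau(x(v^{(k)})-x_*)$. Put $W=C(1+\mu+\|\eta\|)$. By (3.2) and Assumption 2.1, the next forecast errors satisfy

$$\|\hat p'+i\hat q'-\rho e^{i\varphi}p\|\le CW^2,\qquad\max_k|\hat w'_k|\le W,\qquad\hat x'=\frac\iota\tau(\varphi-\varphi_*\mathbf 1).\tag{5.1}$$

**Lemma 5.1.** *For these $p$ and $\varphi$, and $z=z(p,\varphi)$,*

$$\Lambda\le B,\qquad\|p\|\ge M/B,\qquad m(z)\ge m/B,\qquad M_2/B\le|\bar z|\le\|z\|\le BM_2 .$$

*The same bounds hold with $a$ in place of $p$, provided $a\neq0$ and $m,M,M_2$ are computed from the $|a_k|$.*

*Proof.* By (3.2), $\varphi=\varphi^0+\chi$, where $\varphi^0$ is $\mathcal F_j$-measurable and $\chi\sim N(0,\delta_1^2(I+\mathbf 1\mathbf 1^T))$ with $1-\gamma^2/\sigma^2\le\delta_1/\delta\le1$. Decomposing $g$ orthogonally, we may write

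$$p=a+b_1\chi+b_2\chi^\perp,$$

where $\chi^\perp\sim N(0,I+\mathbf 1\mathbf 1^T)$ is independent of $\chi$, and $|b_1|+|b_2|$ is comparable to $|g|$. Thus $p_k$ is an affine function of $(\chi,\chi^\perp)$ whose coefficient norm is comparable to $\pi_k$.

By (4.2) and antisymmetry,

$$\bar z\operatorname{var}q=\rho K^{-2}\sum_{k,l}p_kp_l^2\sin\varphi_l\sin(\varphi_l-\varphi_k).$$

So each of $\operatorname{var}q$, $N_k$ and $\bar z\operatorname{var}q$ has the form $\sum_nP_n(\chi,\chi^\perp)e^{in\cdot\varphi}$, with $n\in\{-2,\dots,2\}^K$ and polynomials $P_n$ of degree at most three.

Such functions form a fixed finite-dimensional space, and satisfy a fixed equation of order $20$ in each variable. On this space the derivatives at the origin which appear in Lemma 4.2 define a norm. By that lemma and equivalence of norms, each function is bounded below in modulus by the coefficient norm of any of its $P_n$, divided by $B$.

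Expanding the sines gives the following coefficients for $l\ne k$, up to nonzero constant factors.

| Function | Exponential | Coefficient |
|---|---|---|
| $\operatorname{var}q$ | $e^{2i\varphi_l}$ | $p_l^2$ |
| $N_k$ | $e^{i(2\varphi_l-\varphi_k)}$ | $p_l^2$ |
| $N_k$ | $e^{i(2\varphi_k-\varphi_l)}$ | $p_kp_l$ |
| $\bar z\operatorname{var}q$ | $e^{i(2\varphi_l-\varphi_k)}$ | $p_kp_l^2$ |

The norm of a product of at most three affine functions is comparable to the product of their norms. Therefore

$$\operatorname{var}q\ge M^2/B,\qquad|N_k|\ge M\max_{l\ne k}\pi_l/B,\qquad|\bar z|\operatorname{var}q\ge M^2M_2/B .$$

We also have $\pi_k/B\le|p_k|\le B\pi_k$. This gives $\operatorname{var}q\le BM^2$. Since the term $l=k$ in $N_k$ vanishes, it also gives $|p_kN_k|\le BM^2M_2$. Finally, $\pi_k\max_{l\ne k}\pi_l\ge mM$. The claims now follow from (4.2). For $p=a$, take $b_1=b_2=0$. ∎

**Lemma 5.2.** *There is a tame $B_*$ such that, on the event $m\ge B_*\sigma^2(1+\mu)^2$,*

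$$\min\{m',\ |\bar a'|+|g'|\}\ge\frac m{B(1+\mu)},\qquad M'\le B(1+\mu)^2M_2,$$

$$|g'|\le\frac{B(1+\mu)M_2}{\sigma^2},\qquad\mu'\le\frac{B(1+\mu)}\sigma .$$

*Proof.* Let $B_1$ be the tame variable in Lemma 5.1, and let $E=C(W^2+\sigma)\le B\sigma(1+\mu)^2$. We can choose $B_*$ so that, on the stated event,

$$E\le\frac{\rho\|p\|}{2\Lambda},\qquad C\Lambda^2E\le\frac m{2B_1},\qquad\Lambda\le\frac m{\sigma^2}.$$

By (5.1), Lemma 4.1 applies at the next time. It gives the bounds on $|g'|$ and $\mu'$, together with

$$\max_k|a'_k-z_k|\le\frac m{2B_1}+B(1+\mu)|g'| .$$

The remaining bounds follow from this and Lemma 5.1. ∎

We call a step *regular* if the event in Lemma 5.2 occurs.

### 5.2 A Lyapunov Function

We choose a large $A$, then a small $\varepsilon$, and finally a large $\sigma$. Put $T=(\varepsilon\sigma)^{2b}$. A state with $\mu\le\varepsilon$ is called *clean* if $|g|\le\varepsilon m$, and *noisy* otherwise. Define

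$$\Theta=\begin{cases}\min\{\Phi(a),T\}&\text{if the state is clean},\\ \min\{AR^b,T\}&\text{if the state is noisy},\\ 2T(\mu/\varepsilon)^b&\text{if }\mu>\varepsilon.\end{cases}$$

In a clean state $\Phi(a)\le CR^b$ and $R^b\le C(1+\Phi(a))$. For large $A$ we therefore have $\Theta\le AR^b$ whenever $\mu\le\varepsilon$.

On a regular step let $\Delta=\min\{\log(m'/m),\lambda_*\}$. On an irregular step we set, by convention, $\Delta=\lambda_*$ and $\Theta'=\mu'=0$.

**Proposition 5.3.** *There are $A$ and $\varepsilon$ such that, for all sufficiently large $\sigma$ and all states,*

$$\mathbf E[\Delta-\Theta']+\Theta\ge\lambda .$$

*Proof.* By Lemma 5.2, $\mathbf E\Delta\ge-C-\log(1+\mu)$.

*Case 1: $\mu>\varepsilon$.* Here $\mu'\le B\mu/(\varepsilon\sigma)$, so $\mathbf E\Theta'\le T+CT^{-1/2}\Theta\le3\Theta/4$. For large $T$, the gain $\Theta/4$ exceeds $\lambda+C+\log(1+\mu)$.

In the remaining cases $\mu\le\varepsilon$. Then $\mathbf E\Delta\ge-C$, and

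$$\mathbf E[\Theta';\mu'>\varepsilon]\le2T\,\mathbf E(\mu'/\varepsilon)^{4b}\le C/T .\tag{5.2}$$

We write $o(1)$ for quantities which tend to zero as $\varepsilon\to0$ and $T\to\infty$, uniformly in the state and with $A$ fixed.

If $\Theta<T$, then $R\le C\varepsilon^2\sigma^2$. On a regular step Lemma 5.2 then gives

$$R'\le BR,\qquad|g'|\le B\varepsilon^2\min\{m,m'\}.\tag{5.3}$$

A regular step thus leads to a noisy state only if $B>1/\varepsilon$. Such steps contribute $o(1)R^b$ to $\mathbf E\Theta'$.

*Case 2: the state is noisy and $\Theta<T$.* By (5.3), steps to clean states contribute at most $CR^b$, with $C$ independent of $A$. Hence

$$\mathbf E[\Delta-\Theta']+\Theta\ge(A-C-o(1))R^b-C.$$

We fix $A$ so that this exceeds $\lambda$.

*Case 3: the state is clean and $\Theta<T$.* Let $z=z(a,\varphi)$. We apply Lemma 4.1 with $a$ in place of $p$ and with

$$E=C(W^2+\sigma)+\gamma|g|\,\|\eta\| .\tag{5.4}$$

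On a regular step $m\ge\sigma^2$, so $E\le B(\varepsilon+\sigma^{-1})m$. The hypothesis of Lemma 4.1 thus holds outside an event of probability $o(1)$. With (5.3), its conclusion is

$$\max_k|a_k'-z_k|\le B(\varepsilon+\sigma^{-1})m.$$

Lemma 5.1 gives $m(z)\ge m/B$ and $R(z)\le BR$. Outside an event of probability $o(1)$, a regular step therefore leads to a clean state with $a_k'=(1+o(1))z_k$ for all $k$. Under such a perturbation $G$ changes by $o(1)$, and $F$ by a factor $1+o(1)$.

On irregular steps, $\Delta-\Theta'\ge\Delta(a,z)-\Phi(z)$ by our convention. The variables $\Delta$, $\Delta(a,z)$, $R^{-b}\Phi(z)$ and $R^{-b}\Theta'\mathbb 1_{\mu'\le\varepsilon}$ are bounded in $L^2$. Together with (5.2), this gives

$$\mathbf E[\Delta-\Theta']\ge\mathbf E[\Delta(a,z)-\Phi(z)]-o(1)R^b .$$

Since $\mu\le\varepsilon$, the law of $\varphi$ is within $o(1)$ of (4.1) in total variation. The $L^2$ bounds on $\Delta(a,z)$ and $R^{-b}\Phi(z)$ hold under both laws, so changing the law costs another $o(1)R^b$. Proposition 4.7 now gives

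$$\mathbf E[\Delta-\Theta']+\Theta\ge\lambda+(c-o(1))R^b.$$

This fixes $\varepsilon$.

*Case 4: $\Theta=T$.* Let $D=(2A)^{1/b}\varepsilon^{-2}$. We claim that, with probability at least some $c>0$ independent of $\sigma$, either the step is irregular or $R'\le\sigma^2/D$. On this event $\Theta'\le T/2$ unless $\mu'>\varepsilon$. By (5.2), the claim therefore gives $\mathbf E\Theta'\le(1-c/2)T+C/T$, which suffices for large $\sigma$.

Let $A_1$ be a large constant, chosen below. If $M_2\le A_1m$, then $R'\le BA_1$ on a regular step, and the claim holds for large $\sigma$.

Otherwise $|g|\le M_2/A_1$. Let $z=z(a,\varphi)$. By Lemma 5.1 there is a constant $C_1$ such that, with probability at least $1/2$, we have $|\varphi|\le C_1$ and

$$\Lambda(a,\varphi)\le C_1,\qquad M_2/C_1\le\|z\|\le C_1M_2 .\tag{5.5}$$

The density of $\varphi$ is bounded, so these angles have Lebesgue measure at least $c$.

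Let $J$ be a positive integer. If $m(z)<\|z\|/2$, then $|\tilde z_k|\ge\|z\|/4$ for some $k$. Adding $2\pi J$ to $\varphi_k$ leaves $z$ and $\Lambda$ unchanged, but changes $\operatorname{cov}(z,\varphi)$ by $2\pi J\tilde z_k/K$. It follows that there is a set of angles, of Lebesgue measure at least $c/(K+1)$, on which $|\varphi|\le C_1+2\pi J$, (5.5) holds, and

$$m(z)\ge\frac{\|z\|}2\qquad\text{or}\qquad|\operatorname{cov}(z,\varphi)|\ge\frac{J\|z\|}{2K}.\tag{5.6}$$

With probability at least $c_J>0$, the angles lie in this set and $\|\eta\|\le C_J$.

If in addition the step is regular, and $A_1$ and $\sigma$ are large in terms of $J$, then Lemma 4.1 applies with (5.4). It gives

$$|g'|\le C_J\|z\|/\sigma^2,\qquad\max_k|a'_k-z_k|\le C_J(A_1^{-1}+\sigma^{-1})\|z\| .$$

In particular $M'\le C\|z\|$, with $C$ independent of $J$. The first alternative in (5.6) now gives $R'\le C$. In the second, (3.3) and (5.1) give

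$$\sigma^2m'\ge\sigma^2|g'|\ge|\operatorname{cov}(a',\hat x')|=\frac\iota\tau|\operatorname{cov}(a',\varphi)|\ge cJ\|z\| ,$$

so that $R'\le C\sigma^2/J$. Choosing $J\ge CD$, then $A_1$, and then $\sigma$ proves the claim. ∎

### 5.3 Escape To Infinity

From now on $\sigma$ is fixed and large, and constants may depend on it. Fix $\lambda'\in(0,\lambda)$. Let $\mathcal A$ be the event that

$$\liminf_{j\to\infty}\frac1j\log|v_j^{(k)}-u_j|\ge\lambda'$$

for every $k$, and that the same holds for the ensemble mean.

**Proposition 5.4.** *For every $D$ there is $m_D$ such that $\mathbf P(\mathcal A\mid\mathcal F_j)\ge1/2$ whenever the state at time $j$ has $\mu\le D$ and $m\ge m_D$.*

*Proof.* In this proof the subscript $n$ counts steps after time $j$. From the first irregular step onwards we keep $\Delta=\lambda_*$. After that step we keep $\Theta=\mu=0$ and $B_*=1$. Proposition 5.3 then holds at every step.

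For large $\sigma$, Lemma 5.2 gives $\mathbf E\mu_{n+1}^{2b}\le(1+\mathbf E\mu_n^{2b})/2$. Hence $\sup_n\mathbf E\mu_n^{2b}\le C_D$. It follows that the increments $\Delta_n-\Theta_{n+1}+\Theta_n$ are bounded in $L^2$. Since $\Theta_n\geq0$, Doob's decomposition gives

$$\sum_{i<n}\Delta_i\ge\lambda n+\mathcal M_n-\Theta_0,$$

where $\mathcal M$ is a martingale with $\mathbf E\mathcal M_n^2\le C_Dn$, and $\Theta_0\le C_D$.

Apply Doob's maximal inequality on dyadic blocks to $\mathcal M$, and Markov's inequality to a small power of $B_{*,n}(1+\mu_n)^2$. We obtain a constant $A_D$ such that, with probability at least $1/2$,

$$\sum_{i<n}\Delta_i\ge\lambda'n-A_D\qquad\text{and}\qquad B_{*,n}(1+\mu_n)^2\le A_De^{\lambda'n}\qquad\text{for all }n .$$

Take $m_D=\sigma^2A_De^{A_D}$. On this event, if the first $n$ steps are regular, then $m_n\ge\sigma^2A_De^{\lambda'n}$, so the next step is regular too. By induction every step is regular, and this lower bound holds for all $n$.

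Given the state, the unobserved error of member $k$ is Gaussian with mean $a_k$ and standard deviation comparable to $|g|$. Its modulus is therefore at least $m/B$. In the same way, the unobserved error of the ensemble mean has modulus at least $(|\bar a|+|g|)/B$, which is bounded below in Lemma 5.2. By the Borel–Cantelli lemma, the tame variables and the $\mu_n$ grow subexponentially almost surely. Thus $\mathcal A$ occurs almost surely on the event above. ∎

## 6 Divergence And Accuracy

### 6.1 Divergence With Constant Inflation

**Theorem 6.1.** *Let Assumptions 2.1 and 2.2 hold; for example, take any Galerkin truncation of (2.1) under condition (1.1). Let $K\ge2$ and $0<\lambda'<\lambda_*$. There is $\gamma_0>0$, and for each $\gamma\in(0,\gamma_0]$ there is $\alpha_0$, such that the following hold for the filter (3.1), for every $\alpha\ge\alpha_0$ and every initial ensemble.*

1. *Almost surely, $\max_k|v_j^{(k)}-u_j|\to\infty$ as $j\to\infty$.*
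2. *With positive probability, $\liminf_jj^{-1}\log|v_j^{(k)}-u_j|\ge\lambda'$ for every $k$, and the same holds for the ensemble mean.*
3. *For every $r>0$ and every $k$, $\liminf_jj^{-1}\log\mathbf E|v_j^{(k)}-u_j|^r\ge r\lambda'$.*

*Proof.* Choose $\lambda\in(\lambda',\lambda_*)$, and take $\gamma$ and $\sigma$ as in section 5. We first show that for every $D$ there is $c_D>0$ such that

$$\mathbf P(\mathcal A\mid\mathcal F_j)\ge c_D\qquad\text{whenever}\qquad\max_k|v_{j-1}^{(k)}-u_{j-1}|\le D .\tag{6.1}$$

In this situation $a$, $g$ and $\mu$ are bounded by $C_D$ at time $j$. Let $t$ be the first component of $(I-\gamma^2S^{-1})^{-1}g$, and write $t+i=|t+i|e^{i\psi}$ with $\psi\in(0,\pi)$. The trigonometric polynomials in (4.2) do not vanish identically when $p=\mathbf 1$. We can therefore fix a ball $\mathcal B\subset\mathbb R^K$ on which $\Lambda(\mathbf 1,\cdot)\le C$ and $m(z(\mathbf 1,\cdot))\ge c$.

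For large $Z$, consider the event that the observed analysis errors at time $j$ have the following properties:

- every $q$-component is within $1$ of $Z$;
- the $x$-components are such that $\varphi+\psi\mathbf 1\in\mathcal B$;
- all other components have modulus at most $1$.

By (3.2), these errors are jointly Gaussian with bounded mean and with covariance bounded above and below. The event therefore has conditional probability at least $c_{D,Z}>0$.

On this event, eliminating $\eta_k$ in (3.2) shows that every unobserved error is $tZ+O(1)$. Here and below the constants depend on $D$ but not on $Z$. Hence

$$\hat p'+i\hat q'=\rho Z|t+i|\,e^{i(\varphi+\psi\mathbf 1)}+O(1),\qquad\hat w'=O(1).$$

Apply Lemma 4.1 with $p=Z|t+i|\mathbf 1$ and angles $\varphi+\psi\mathbf 1$. It gives $\mu'\le C_D$, and

$$cZ\le|z_k|\le C_D(\pi_k'+1)\qquad\text{for all }k.$$

For large $Z$, Proposition 5.4 applies at time $j+1$. This proves (6.1), and with it statement 2.

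By Lévy's zero-one law, $\mathbf P(\mathcal A\mid\mathcal F_j)\to\mathbb 1_{\mathcal A}$ almost surely. Outside $\mathcal A$, (6.1) then shows that for each integer $D$ the maximal error is at most $D$ only finitely often. On $\mathcal A$, the error tends to infinity by definition. This proves statement 1.

Statement 3 follows from statement 2 by applying Fatou's lemma to $e^{-r\lambda''j}|v_j^{(k)}-u_j|^r$ for each $\lambda''<\lambda'$. ∎

### 6.2 Accuracy With Proportional Inflation

We now show that the divergence need not come from a lack of information in the data. In this subsection the state space may be any Hilbert space. The operator $H$ has finite rank and satisfies $HH^T=I$, and we put $\Pi=H^TH$.

We use a global form of the squeezing property that underlies [2, 11]. Suppose that there are $\theta\in(0,1)$ and $L>0$ such that, for all $j$ and $v$, the errors $e=v-u_j$ and $\hat e=\Psi(v)-\Psi(u_j)$ satisfy

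$$|\hat e|\le L|e|,\qquad|(I-\Pi)\hat e|\le\theta|(I-\Pi)e|+L|\Pi e| .\tag{6.2}$$

Define $|e|_*=|(I-\Pi)e|+(L/\theta)|\Pi e|$ and $e_j^{(k)}=v_j^{(k)}-u_j$. The idea of securing stability by letting the inflation grow with ensemble statistics is that of [15].

**Theorem 6.2.** *Assume (6.2). There are $A_0,C$ and $\theta_1<1$ such that, at any step where the inflation satisfies $\alpha^2\ge A_0(\gamma^2+\operatorname{tr}\hat C_j)$,*

$$|e_j^{(k)}|_*\le\theta_1|e_{j-1}^{(k)}|_*+C\gamma|\xi_j+\xi_j^{(k)}| .\tag{6.3}$$

*This has the following consequences.*

1. *The EnKF with inflation $\alpha_j^2=A_0(\gamma^2+\operatorname{tr}\hat C_j)$ satisfies $\mathbf E|e_j^{(k)}|^2\le C\theta_1^{2j}\,\mathbf E|e_0^{(k)}|^2+C\gamma^2$, for every $K$. So does the 3DVAR filter, in which $\hat C_j$ and $\xi_j^{(k)}$ are replaced by zero, if $\alpha^2\ge A_0\gamma^2$.*
2. *There is $c>0$ such that, if $\alpha$ is constant and $\gamma+\max_k|e_0^{(k)}|\le c\alpha$, then (6.3) holds for all $j\le n$ with probability at least $1-CKne^{-c\alpha^2/\gamma^2}$.*

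*Proof.* The gain $\mathsf G$ in (3.1) satisfies

$$\mathsf G-H^T=\big((I-\Pi)\hat CH^T-\gamma^2H^T\big)S^{-1}.$$

This operator has norm at most $1/A_0$. The analysis error is

$$(I-\Pi)\hat e-(\mathsf G-H^T)H\hat e+\gamma\mathsf G(\xi_j+\xi_j^{(k)}).$$

By (6.2), we obtain (6.3) with $\theta_1=\theta+C/A_0$, which is less than one for large $A_0$. Iterating in $L^2$ gives statement 1.

For statement 2, if $\max_k|e_{j-1}^{(k)}|_*\le c_1\alpha$, then $\operatorname{tr}\hat C_j\le Cc_1^2\alpha^2$. For small $c_1$ and $c$, inequality (6.3) therefore applies. It preserves the bound $c_1\alpha$ as long as $\gamma|\xi_j+\xi_j^{(k)}|\le c_2\alpha$ for all $k$, with $c_2$ small. A Gaussian tail bound and a union bound finish the proof. ∎

The hypotheses of the two theorems can hold together.

**Proposition 6.3.** *Consider the truncated equation (2.1), observed as in Assumption 2.2. Let the signal have mean flow $(U,0)$ and mean-free part bounded by a given constant. There is $h_0>0$, independent of $U$, such that both (1.1) and (6.2) hold whenever $h\le h_0$ and $0<|\cos hU|\le1/2$.*

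*Proof.* Condition (1.1) holds as soon as $e^{-(\nu+\kappa)h}>1/2$. Let $e(t)$ be the difference between a solution $v$ and the signal $u$, with coordinates $p_e$, $\zeta_e$ and $x_e$. The energy identity gives $|e(t)|\le e^{Ct}|e(0)|$, where $C$ depends only on the bound for $\nabla u$.

Suppose that $|\Pi e(0)|\le1$. The bound on $\mathcal Z$ in Lemma 2.3 keeps the modes $|n|>1$ of $v$ bounded for $t\le1$. By (2.2),

$$\dot\zeta_e=(ix(v)-\nu-\kappa)\zeta_e+ix_e\zeta(u)+\mathcal Q(v)-\mathcal Q(u),$$

and the terms after the first sum to $O(|e(0)|)$. Also $|\int_0^hx(v)\,dt-hU|\le h$. Hence

$$|p_e(h)|\le(|\cos hU|+Ch)\,|p_e(0)|+C|\Pi e(0)| .$$

For small $h$ the first coefficient is at most $3/4$.

Suppose instead that $|\Pi e(0)|\ge1$. The energy inequality for the mean-free part of $v$ gives

$$|p_e(h)|\le\rho|e(0)|+C\le\rho|p_e(0)|+C|\Pi e(0)|.$$

Thus (6.2) holds with $\theta=\max\{3/4,\rho\}$. ∎

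**Remark 6.4.** In the setting of Proposition 6.3, with small $\gamma$ and large $\alpha$, 3DVAR is accurate for all time. The EnKF, given the same data and the same $\alpha$, tends to infinity almost surely. From a moderate initial ensemble it first tracks the signal, with high probability, for a time exponential in $\alpha^2/\gamma^2$, so simulations are unlikely to reveal its eventual behaviour. It also follows that dissipativity and squeezing do not imply boundedness of the ensemble. A hypothesis such as the a priori bound in [13] cannot be removed on those grounds alone.

## 7 Conclusions

The accuracy theorem of [7], and even boundedness of the filter, can fail when a single coordinate of a truncated Navier–Stokes flow is left unobserved. The failure is almost sure, occurs for every ensemble size, and involves no numerical instability. Increasing a constant inflation does not remove it. Under the squeezing property, inflation proportional to the ensemble variance does.

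Several questions remain open. The thresholds $\gamma_0$ and $\alpha_0$ are not explicit, and they depend on $K$. Divergence is proved almost surely, but its exponential rate only with positive probability. We have not shown that the filter is stable when $\lambda_*<0$. Finally, our argument needs the unobserved coordinate to belong to the longest wave. It does not decide whether constant inflation keeps the filter bounded for all time when all the low Fourier modes are observed.

## References

[1] A. Biswas and M. Branicki. A unified framework for the analysis of accuracy and stability of a class of approximate Gaussian filters for the Navier–Stokes equations. arXiv:2402.14078.

[2] C. E. A. Brett, K. F. Lam, K. J. H. Law, D. S. McCormick, M. R. Scott and A. M. Stuart. Accuracy and stability of filters for dissipative PDEs. *Physica D* 245 (2013).

[3] A. Carbery, M. Christ and J. Wright. Multidimensional van der Corput and sublevel set estimates. *J. Amer. Math. Soc.* 12 (1999).

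[4] G. Evensen. *Data Assimilation: The Ensemble Kalman Filter.* Springer, 2007.

[5] G. A. Gottwald and A. J. Majda. A mechanism for catastrophic filter divergence in data assimilation for sparse observation networks. *Nonlin. Processes Geophys.* 20 (2013).

[6] J. Harlim and A. J. Majda. Catastrophic filter divergence in filtering nonlinear dissipative systems. *Commun. Math. Sci.* 8 (2010).

[7] D. T. B. Kelly, K. J. H. Law and A. M. Stuart. Well-posedness and accuracy of the ensemble Kalman filter in discrete and continuous time. *Nonlinearity* 27 (2014). arXiv:1310.3167.

[8] D. Kelly, A. J. Majda and X. T. Tong. Concrete ensemble Kalman filters with rigorous catastrophic filter divergence. *Proc. Natl. Acad. Sci. USA* 112 (2015).

[9] C. Marchioro. An example of absence of turbulence for any Reynolds number. *Comm. Math. Phys.* 105 (1986).

[10] S. Ravela, K. Emanuel and D. McLaughlin. Data assimilation by field alignment. *Physica D* 230 (2007).

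[11] D. Sanz-Alonso and N. Waniorek. Long-time accuracy of ensemble Kalman filters for chaotic and machine-learned dynamical systems. arXiv:2412.14318.

[12] S. J. Schreiber, M. Benaïm and K. A. S. Atchadé. Persistence in fluctuating environments. *J. Math. Biol.* 62 (2011).

[13] K. Takeda. Observed-unobserved information transfer in ensemble Kalman filtering for the partially observed Lorenz 96 model. arXiv:2507.23199.

[14] X. T. Tong, A. J. Majda and D. Kelly. Nonlinear stability and ergodicity of ensemble based Kalman filters. *Nonlinearity* 29 (2016).

[15] X. T. Tong, A. J. Majda and D. Kelly. Nonlinear stability of the ensemble Kalman filter with adaptive covariance inflation. *Commun. Math. Sci.* 14 (2016).
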